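\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{O_\prec}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The Gray--Griffeath Traffic Model:\\ Nucleation and Arrested Coarsening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the symmetric cruise control version of the traffic cellular automaton of Gray and Griffeath.
The first car of a jam starts with probability $\alpha$, a car closing in on another one advances with probability $\beta$, and every other move is deterministic.
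Jams cannot form in free flow, and in the solvable slow-to-start models they become ever fewer and larger.
We prove that here this coarsening stops.
At car density $1/2$, for small $\beta$ and all sufficiently small $\alpha$, the long-run density of jams is $\beta^{6+o(1)}$.
In particular, the traffic does not separate into its two deterministic phases.
The cause is nucleation at the back of existing jams: a new jam survives as long as one random walk stays behind two others, and this time has infinite mean.
\end{abstract}

\section{Introduction}

We study a one-lane road where drivers are slow to leave a jam and hesitate when they approach one.
The central question about such models is whether dense traffic coarsens, so that the road separates into two phases.
Ferrari and Rolla~\cite{FR} proved that it does in the slow-to-start model of~\cite{CFP}, where the density of jams decays as $t^{-1/2}$.
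Shneer and Stolyar~\cite{SS} proved condensation for a lattice version.
These dynamics are tractable because they never create a jam.

Both are simplified forms of the traffic cellular automaton of Gray and Griffeath~\cite{GG}, which goes back to~\cite{NS,NP}.
Gray and Griffeath solved special cases and conjectured from simulations that the automaton clusters at intermediate densities, converging to a mixture of two equilibria.
Levine, Ziv, Gray and Mukamel~\cite{LZGM} argued heuristically against phase separation in models with noise inside a phase.
We treat the symmetric cruise control rule of~\cite{GG}, in which both phases are deterministic and noise acts only where they meet.
We show that separation into these phases fails even so.

\paragraph{Informal description of results}

For small $\alpha$ the road consists of nearly empty and nearly full stretches.
In time units of $1/\alpha$, each jam releases cars according to its own Poisson process, and jams merge diffusively as in~\cite{FR}.

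Occasionally three cars reach the back of a jam in a tight group, and the outer two advance while the middle one hesitates.
This creates a small jam, at a rate of order $\beta^3$.
The new jam vanishes when it runs out of cars or out of space ahead, that is, when its number of releases catches up with that of either neighbor.
This is the capture problem of~\cite{BG} with two pursuers, and the survival probability decays as $t^{-3/4}$.
After time $t$ each old jam is therefore accompanied by about $\beta^3t^{1/4}$ new ones.
Coarsening should stop when $t\approx\beta^{-12}$, at the length scale $\beta^{-6}$.

\paragraph{The model}

The state at time $t=0,1,\dots$ is $\sigma_t\in\{0,1\}^\Z$, where $1$ denotes a car.
Simultaneously and independently, each car whose right neighbor is empty moves there with a probability given by the four sites around the pair $10$:
\[
\begin{array}{c|cccc}
\text{pattern}&1\,10\,0&0\,10\,1&1\,10\,1&0\,10\,0\\ \hline
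\text{probability}&\alpha&\beta&1&1
\end{array}
\]
Configurations without $11$ and $101$ form the \emph{free phase}, and they just shift to the right.
Configurations without $00$ and $010$ form the \emph{jammed phase}, and they shift to the left.
An occurrence of $1100$ is the \emph{front} of a jam.
Let $f_t$ be the probability that there is a front at the origin at time $t$.

\paragraph{Arrested coarsening}

\begin{theo}\label{theo:main}
There is a constant $C_0$ with the following property.
For every $\eta>0$ there is $\beta_0>0$ such that, if $0<\beta\le\beta_0$, $0<\alpha\le\beta^{C_0}$, and $\sigma_0$ is translation invariant and ergodic with density $1/2$, then
\[
\beta^{6+\eta}\le\liminf_{t\to\infty}\frac1t\sum_{s<t}f_s
\le\limsup_{t\to\infty}\frac1t\sum_{s<t}f_s\le\beta^{6-\eta}.
\]
\end{theo}

Neither phase contains a front, and limit points of time averages are stationary. Hence:

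\begin{coro}
For these parameters, $\sigma_t$ does not converge to a mixture of the free and jammed phases.
There is a translation invariant stationary measure with a positive density of fronts.
\end{coro}

The bounds are uniform as $\alpha\to0$, where separation into empty and full road looks most certain.
We do not treat other densities or the rest of the parameter square.
Nor do we prove that the limit is ergodic, so a mixture in which some component contains fronts is not excluded.

The automaton is not monotone, and we have no formula for its nontrivial stationary measures.
Our main tool is a representation by an eroding staircase, described in \S\ref{sec:coupling}, which plays the role of the coalescing walks in~\cite{FR}.
In \S\S\ref{sec:slow}--\ref{sec:nucl} we analyze its limit as $\alpha\to0$.
In \S\ref{sec:back} we return to fixed $\alpha$ and prove the theorem.
Constants $c,C$ may change from line to line, and we ignore integer parts.

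\section{Coupling with an eroding staircase}\label{sec:coupling}

In this section we define a Markov chain of staircases, read the automaton off it, and describe the effect of a single start.

\subsection{The erosion chain}

Order $\Z^2$ coordinatewise and write $\e=(1,1)$ and $Q(y)=\{z:z\le y\}$.
A \emph{staircase} is a set $S\subseteq\Z^2$ that is closed upwards.
Its minimal points are its \emph{corners}, listed from left to right.
Consecutive corners $(u,v)$ and $(u',v')$ determine the \emph{notch} $(u',v)$.
The segments from a corner to the adjacent notches are its horizontal and vertical \emph{arms}.
The \emph{profile} of $S$ is
\[
\tau(x)=\min\{u+v:(u,v)\in S,\ u-v=x\}.
\]
It increases along horizontal arms and decreases along vertical ones.
We say that $y$ has \emph{depth} at most $W$ if $y-W\e\notin S$. In this case $Q(y)$ contains at most $2W$ corners.

A point $z\in S$ is \emph{interior} if both points $z\pm(1,-1)$ are in $S$, and it is a \emph{tip} if neither is.
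The tips are the corners with both arms of length at least 2.

One step $S\mapsto S'$ of the \emph{erosion chain} is as follows, all choices being independent.
Each tip \emph{rings} with probability $\alpha$, and is marked otherwise.
Each interior point is marked with probability $1-\beta$.
Then $S'$ is the upward closure of the marked points.
Note that $S'\subseteq S$, that a tip remains a tip until it rings, and that the rule is symmetric in $u$ and $v$.

Let $U_j$ be the left end of row $j$ and $a_j=U_{j-1}-U_j$.
Row $j$ has a corner if $a_j\ge1$, and a tip if $a_j\ge2$ and $a_{j+1}=0$.
With independent variables $G_j$ such that $P(G_j\ge k)=\beta^k$, we have $U'_j=\min(U'_{j-1},F_j)$, where
\begin{equation}\label{eq:rows}
F_j=\begin{cases}U_j,&\text{row $j$ has a tip that does not ring},\\
\max(U_{j-1}-1,\,U_j,\,U_{j+1}+1)+G_j,&\text{otherwise}.\end{cases}
\end{equation}
If $z\in S$ then all points above $z+\e$ are interior. So, given $S$,
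\begin{equation}\label{eq:speed}
\tau'(x)-\tau(x)\ \text{ is stochastically at most }\ 2+2G_0.
\end{equation}

Call $Q(y)$ \emph{frozen} if all corners in it are tips.
A frozen quadrant does not change until one of its tips rings.

\begin{lemma}\label{lem:freeze}
If $y$ has depth at most $W$ and rings in $Q(y)$ are suppressed, the number of steps until $Q(y)$ is frozen is dominated by a sum of $2W$ independent geometric variables of mean $1/\beta$.
\end{lemma}

\begin{proof}
Enlarge $Q(y-W\e)$ to $Q(y)$ by adding one half-row or half-column at a time.
Suppose the current quadrant is frozen and the next half-row, in row $j$, has a corner that is not a tip.
If $G_j\ge1$ then $U'_j\ge U_{j-1}$, and this half-row no longer has a corner.
Columns are symmetric.
\end{proof}

\subsection{Level sets of the automaton}

Define heights by $h_0(0)=0$ and $h_t(x+1)-h_t(x)=2\sigma_t(x)-1$, with each move lowering a local maximum by 2.
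Put $H_t=h_t+t$ and
\[
S_n=\{(u,v):\ t=u+v+n\ge0,\ H_t(u-v)\ge n\}.
\]

\begin{prop}\label{prop:coupling}
Suppose $|h_0|<n_0$.
Then $(S_n)_{n\ge n_0}$ is the erosion chain.
For $-n_0\le n<n_0$ the same rule holds, except that points with $t=0$ may be added to the marked set.
The tips of $S_n$ correspond to the fronts at the points $(x,t)$ with $H_t(x)=n$.
\end{prop}

\begin{proof}
We have $H_{t+1}(x)=\max\big(H_t(x-1),H_t(x+1)\big)+2\omega$, where $\omega$ indicates that $x$ is a local maximum whose car does not move.
Hence $S_n$ is a staircase.
Let $z=(u,v)$, $x=u-v$ and $t=u+v+n\ge0$. Then $H_t(x)$ has the parity of $n$, and $z\in S_{n+1}$ means $H_{t+1}(x)\ge n+1$, which requires $z\in S_n$.

Suppose that $z\in S_n$ and that neither $z-(1,0)$ nor $z-(0,1)$ is in $S_{n+1}$.
Then $H_t(x\pm1)\le n-1$, so $x$ is a local maximum of height $n$, and $z\in S_{n+1}$ if and only if $\omega=1$.
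Moreover, $H_t(x\pm2)=n$ if and only if $z\pm(1,-1)\in S_n$.
So the pattern is $1100$ if $z$ is a tip, $0101$ if $z$ is interior, and deterministic otherwise.
Now construct the automaton from independent coins indexed by $(x,t,n)$, using the one with $n=H_t(x)$.
The coins of level $n$ are the marks.
\end{proof}

\subsection{Avalanches}

Suppose that a tip at the origin, with horizontal arm $a$ and vertical arm $b$, rings, that the adjacent corners are tips, and that nothing else rings.
Then $S$ changes only in $[0,a)\times[0,b)$, until it is frozen again.
The law of the set of new tips depends only on $a$ and $b$, which may be infinite.
Let $\Xi$ be this set for $a=b=\infty$.

\begin{lemma}\label{lem:aval}
Let $\beta$ be small and $k\ge2$.
\begin{enumerate}
\item[(i)] If $a,b\ge10k$ then, outside an event of probability $\beta^{ck}$, we have $\emptyset\ne\Xi\subseteq[1,2k]^2$, and the new tips are those of $\Xi$ and possibly some within distance $k$ of the notches $(a,0)$ and $(0,b)$.
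\item[(ii)] For all $a,b$, outside an event of probability $\beta^{ck}$, each new tip is within distance $Ck$ of the origin or of a notch.
Moreover, if an arm is longer than $Ck$, then making it longer does not affect the evolution farther than $Ck$ from its notch, even if the corner beyond that notch is not a tip.
\item[(iii)] With probability $1-O(\beta)$ the outcome is the \emph{usual} one: the single tip $\e$ if $a,b\ge4$, and no tip otherwise.
\item[(iv)] $P(|\Xi|>1)=O(\beta^3)$. If $a,b\ge C$, a tip appears near a notch with probability $O(\beta^3)$. If also $a<\infty$, the outcome is $\{(3,3),(a-2,1)\}$ with probability at least $c\beta^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a=b=\infty$.
If the rightmost corner is in row $j$ and is not a tip, then by~\eqref{eq:rows} row $j$ disappears and $U'_{j+1}\le U_j+G$.
So $u-v$ decreases by at least $1-G$ at the rightmost corner.
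Symmetrically, it increases by at least $1-G'$ at the leftmost corner if that is not a tip.
The difference of these two values of $u-v$ is nonnegative and equals $G+G'$ after the first step.
Outside an event of probability $\beta^{ck}$, the variables $G,G'$ of the first $k$ steps sum to less than $k-1$.
Then both extreme corners are tips after $k$ steps, and all later changes take place between them.

For finite $a$, induction on~\eqref{eq:rows} shows that a row $j$ which has left the vicinity of the origin has $U_j\ge a-j-1$ and does not influence the rows that remain there.
The same holds for columns.

(ii) By (i) and symmetry we may assume that $b<10k$ and $a\ge Ck$.
At each step, the lowest row $j$ still near the origin either has a marked tip and stays, or leaves, in which case $U'_j\ge a-j-1$ and $U'_{j+1}\le U_j+1+G$.
The latter happens at most $b$ times, and these $G$'s sum to at most $k$ outside an event of probability $\beta^{ck}$.
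Here and in (i) we used only that $U_{-1}\ge a$ at all times, which gives the second assertion.

(iii) If $a,b\ge4$ and $\e$ is marked, it becomes a tip, and only single points are left at the notches.
If $b=2$, a new tip would lie in row 0 to the left of $a-1$, which is impossible.
Let $b=3\le a$.
If the $G$'s of the first three steps vanish, they lead to the \emph{triangle} $(U_0,U_1,U_2)=(a-1,a-2,a-3)$.
Its three corners are interior, and the middle one is its only point that can become a tip.
That corner disappears as soon as exactly one of the other two is missing.
So it becomes a tip if and only if, at the first step with an unmarked corner, precisely the outer two are unmarked.
This has probability of order $\beta$.

(iv) For $a=b=\infty$, the first step leaves $\{z\ge\e\}$ minus a Young diagram of unmarked points.
If the diagram has two cells, then $\Xi$ is $\{(2,1)\}$ or $\{(1,2)\}$.
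If it has one cell, neither corner is a tip and the interior is $\{z\ge2\e\}$, so the next step is a translate of the first.
Thus, up to probability $O(\beta^3)$, $\Xi$ is one of the single points $\e,2\e,3\e,(2,1),(1,2)$.
A tip near a notch requires three rows or columns to leave, so among these only $3\e$ can produce one.
This case has probability of order $\beta^2$, and with conditional probability $1-O(\beta)$ it leaves a triangle at each notch.
Conclude as in (iii).
\end{proof}

\section{The slow process}\label{sec:slow}

In this section we define the limit of the erosion chain as $\alpha\to0$ and describe it as a system of walks.

We let $\beta\to0$ and set
\[
\eps=\beta^3,\qquad \xi=\beta^{-6},\qquad K=\log\log\log(1/\beta).
\]
A quantity is \emph{polynomial} if it is at most $\beta^{-C}$.
An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(\beta^D)$ for every $D$.
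Following~\cite{EKY}, we write $X\prec Y$ or $X=\Op(Y)$ if $|X|\le\beta^{-\theta}Y$ w.o.p.\ for every $\theta>0$.
For instance, $e^{K^C}\prec1$.

The \emph{slow process} has finitely many corners, all of them tips, and its two outermost arms are infinite.
Each tip rings at rate 1 and is instantly replaced by the outcome of its avalanche.
We always assume that time is polynomial and that the initial tips lie in some $Q(y)$ of polynomial depth.
All estimates are uniform over such states.
The highest row and the last column containing a tip advance only when an extreme tip rings, so the depth, the number of tips and the number of rings stay polynomial w.o.p.
Hence estimates that hold w.o.p.\ hold simultaneously for all tips and starting times.
Exceptional events can be ignored when we take expectations of variables with polynomial second moments.

We group the tips into \emph{units}. At the start each tip is a unit.
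The arms of a unit are the two arms leading out of it, and its position is that of its leftmost tip.
When a tip rings, the new tips stay in its unit, except that those near the far end of an arm of the unit of length at least $K^2$ form a new unit. This is a \emph{birth}.
A unit with no tips left \emph{dies}.
The notch of two units at $(u,v)$ and $(u',v')$, with $u<u'$, is $(u',v)$.

We replace an outcome by the usual one on the exceptional events of Lemma~\ref{lem:aval}(i)--(ii) with $k=K$, and whenever it would give a unit a diameter larger than $K^4$.
The next lemma shows that this is harmless.
Now a newborn unit is within distance $K^C$ of the notch of its neighbors.
Also, when a unit at $z$ dies, one of its neighbors lies in $Q(z+K^C\e)$.

A \emph{lineage} follows a unit until it dies, and then \emph{switches} to such a neighbor, chosen by a fixed rule.
Lineages keep their order and coalesce when they meet.
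The \emph{clock} $B(t)$ of a lineage is the number of rings of the leftmost tip of its current unit during $[0,t]$, minus $t$.
Counting processes of intensity 1 without common jumps are independent Poisson processes.
So the clocks of several lineages are independent compensated Poisson processes, if we continue them independently after the lineages meet.

\begin{lemma}\label{lem:units}
Starting from single tips, w.o.p.\ no outcome is replaced. Moreover:
\begin{enumerate}
\item[(a)] During a time interval of length $t$, a unit has several tips for a time $\prec1+\eps t$, and its integrated birth rate is $\prec\beta+\eps t$.
\item[(b)] There is $\mu=1+o(1)$ such that, if a lineage switches $J$ times during $[0,t]$, its displacement apart from the switches is
$(\mu t+B(t))\e+\Op(1+J+\sqrt{\beta t})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a unit \emph{squeezed} if it has an arm shorter than $K^2$.
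Fix a tip in a unit, or the tip at the other end of such a short arm.
In one unit of time, with probability at least $e^{-K^C}$, this tip does not ring while the other tips of the unit ring with the usual outcome until they disappear.
So each unit is squeezed for a total time $\prec1$, and each period with several tips lasts $\prec1$.

W.o.p.\ such a period contains fewer than $K$ unusual outcomes.
Each of them increases the range of $u-v$ over the unit by $O(K^2)$, and usual ones do not increase it.
So the diameter stays $O(K^3)$.
A single tip that is not squeezed splits or gives birth at rate $O(\eps)$, and any unit gives birth at rate $\prec\beta$. This proves (a).

The shape of a unit with infinite arms is a finite Markov chain that reaches the single tip in mean time at most $e^{K^C}$.
By symmetry its asymptotic velocity has the form $\mu\e$, and $\mu=1+o(1)$ by Lemma~\ref{lem:aval}.
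The Poisson equation gives a function $\psi$ of the shape, bounded by $e^{K^C}$, such that $z(t)+\psi-\mu t\e-B(t)\e$ is a martingale.
This martingale does not jump at a usual ring of a single tip.
So its jumps are $\prec1$ and its predictable variation is $\prec1+\beta t$.
A lineage has the same dynamics except while it is squeezed, and each unit it visits adds $\Op(1)$ to the error and to the variation.
Freedman's inequality~\cite{Fre} gives (b).
\end{proof}

\emph{Until the end of \S\ref{sec:nucl} we work in the frame moving with velocity $\mu\e$.}
In particular $2\mu t$ is subtracted from the profile $\tau_t$.
The position of a lineage satisfies
\begin{equation}\label{eq:lineage}
z(t)\le z(0)+B(t)\e+\Op(1+J+\sqrt{\beta t}).
\end{equation}

We shall use the following classical estimate.
Let $Y=\min(W_1,W_2)-W_3$ for independent standard Brownian motions $W_i$. For $M\ge1$,
\begin{equation}\label{eq:wedge}
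\begin{aligned}
&P\big(Y>-1\text{ on }[0,M^2]\big)\le CM^{-3/2},\\
&P\big(Y>-1\text{ on }[0,M^2],\ Y(M^2)>4M\big)\ge cM^{-3/2}.
\end{aligned}
\end{equation}
This is the survival of a planar Brownian motion in a wedge of angle $2\pi/3$, see~\cite{Spi,BS}.
It applies to clocks, which can be coupled to Brownian motions with error $\Op(1)$ by~\cite{KMT}.

\section{Coalescence below the scale $\xi$}\label{sec:coal}

In this section we show that births are negligible before time $\xi^2$.
This is also needed for the lower bound in Theorem~\ref{theo:main}, because the term $J$ in~\eqref{eq:lineage} could otherwise cancel the effect of nucleation.

A \emph{gap} is the region between the lineages of two consecutive initial units, as long as they have not met.

\begin{prop}\label{prop:coal}
Fix $\eta>0$. For $1\le s\le\xi^{2-\eta}$ the following hold.
\begin{enumerate}
\item[(A)] A lineage switches $\prec1$ times before time $s$.
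\item[(B)] At each time up to $s$, a gap contains $\prec1$ units, and these units and the notch of its two lineages are within $\Op(\sqrt s)$ of the initial notch.
Every unit is within $\Op(\sqrt s)$ of an initial unit or notch.
\item[(C)] The expected number of units at time $s$ in a given horizontal or vertical strip of width $\sqrt s$ is at most $\beta^{-o(1)}$.
\item[(D)] If a unit is within $K^C$ of the notch of its neighbors, the three lineages are distinct at time $s$ with probability at most $\beta^{-o(1)}s^{-3/4}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M=\beta^{-\min(\eta,1)/1000}$.
We assume (A)--(D) up to a time $s\in[\beta^{-1/10},\xi^{2-\eta}]$ and prove them for $s'\in[s,Ms]$.
Boundedly many such extensions suffice. We start the induction at the end of the proof.
Put $s_0=s/M^{10}\ge M^{90}$.

\smallskip\emph{Step 1. Walkers.}
A unit is \emph{mature} at time $t$ if it is on the lineage of a unit alive at time $(t-s_0)^+$.
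By (B), between consecutive mature units there are $\prec1$ others, all within $\Op(\sqrt{s_0})$ of their notch.
A birth is \emph{lasting} if its lineage does not meet those of its two neighbors within time $s_0$.
The oldest lineage on a mature unit is either initial or comes from a lasting birth.

Start a \emph{walker} on each initial unit, and on the lineage of each lasting birth when it reaches age $s_0$.
A walker follows its lineage, and is removed when it switches to a mature unit.
Then each mature unit carries exactly one walker.
By (A) a walker switches $\prec M$ times before time $3Ms$, and each switch that does not remove it is a jump of size $\prec\sqrt{s_0}$.
So, as long as it exists, a walker started at time $t_0$ satisfies
\begin{equation}\label{eq:walker}
z(t)=z(t_0)+(B(t)-B(t_0))\e+\Op(E),\qquad E=\sqrt s/M^4.
\end{equation}

\smallskip\emph{Step 2. Lasting births and (B).}
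We claim that before time $3Ms$ a gap has $\prec1$ lasting births, and has any with probability at most $M^{-50}$.

Cut time into $3M^{11}$ slots of length $s_0$.
The lasting births of a slot are on distinct units at the end of it.
By Step 1 their number is $\prec1+n$, where $n$ counts those of earlier slots.
So it suffices to control the number of slots that contain one.
While the gap has at most $M$ units, Lemma~\ref{lem:units}(a) bounds the number $b$ of births in a slot by $b\prec1+M\eps s_0+\beta(M+b)$, whence $b\prec M(1+\eps s_0)$.
By (D), the conditional probability that one of them is lasting is at most
\[
\beta^{-o(1)}M\big(s_0^{-3/4}+\eps s_0^{1/4}\big)\le M^{-65}.
\]
Here we used $\eps s_0^{1/4}\le\xi^{-\eta/4}$.
This event is decided by the end of the next slot.
Treating even and odd slots separately, for each fixed $k$ there are $2k-1$ such slots with probability at most $M^{-50k}$.
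The claim follows.

Let $v$ be the initial row of the left lineage of the gap.
By~\eqref{eq:lineage}, this lineage and all units in the gap stay below row $v+\Op(\sqrt{s'})$.
Consider the lowest row occupied by this lineage or by a walker in the gap.
A new walker starts at most $\Op(\sqrt{s_0})$ below it.
The lineage jumps down only onto such a walker or by $\Op(\sqrt{s_0})$.
So by~\eqref{eq:walker} the lowest row drops by $\Op(\sqrt{s'})$ between two starts, and there are $\prec1$ starts.
Columns are symmetric. This proves the first part of (B), and the second follows from~\eqref{eq:walker}.

\smallskip\emph{Step 3. Proof of (C).}
Restart the construction at time $s'/2$, and let $\Gamma\le M$ be an arbitrarily small power of $1/\beta$.
By Step 1 it suffices to count the walkers in a slightly wider strip.
Those due to lasting births come from gaps that start within $\Op(\sqrt{s'})$ of the strip.
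By (C) at time $s/2$ and the Markov property, the expected number of such gaps is at most $M$. By Step 2 their contribution is $o(1)$.

The other walkers start, and remain, in a strip of width $O(\Gamma\sqrt{s'})$.
Suppose that $k\ge\Gamma^4$ of them exist at some time.
Then there are $k/4$ disjoint pairs at distance $d=O(\Gamma\sqrt{s'}/k)$ or less across the strip.
In time $\Gamma^2(d+E)^2$ the clocks of a pair reverse its order, by a margin larger than the errors in~\eqref{eq:walker}, with probability at least $c$, independently for different pairs.
In that case one of the two walkers has been removed.
So w.o.p.\ a fixed fraction is removed.
After $O(\log(1/\beta))$ rounds, which take total time $o(s')$, fewer than $\Gamma^4$ remain.

\smallskip\emph{Step 4. Proof of (A).}
Let the lineage start at $z$. Take $t\in[s,s']$ and restart the construction at time $t$.
During $[t,3t]$ the lineage stays in $Q(z+\Op(\sqrt t)\e)$.
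By (B), the units in such a quadrant lie in two strips of width $\Op(\sqrt t)$ through $z$.
By (C) and Step 2, the expected number of walkers that visit these strips is at most $\beta^{-o(1)}$.

At a switch, either the walker on the lineage is removed, or it is within $\Op(\sqrt{s_0})$, in one coordinate, of another walker in these strips.
As in Step 3, one of the two is then removed within time $s$ with probability at least $c$.
So the switches in $[t,2t]$ are covered by intervals of length $s$ whose expected number is at most $\beta^{-o(1)}$.
Each interval contains $\prec1$ switches.
Summing over dyadic $t$, the expected number of switches is at most $\beta^{-o(1)}$, uniformly in the initial state.
By Markov's inequality and the strong Markov property, the tail is exponential on this scale. This gives (A).

\smallskip\emph{Step 5. Proof of (D).}
Suppose the three lineages are distinct at time $s$, and restart the construction there.
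By (B) there are $\prec1$ units between the outer two, all within $\Op(\sqrt s)$ of their notch.
Except with probability $M^{-49}$ there is no lasting birth between them.
If the three lineages are still distinct at time $s'$, the walker of one of these units has then stayed strictly between the outer two.
By~\eqref{eq:lineage} and~\eqref{eq:walker}, its clock never exceeds either outer clock by more than $\Op(\sqrt s)$.
By~\eqref{eq:wedge} this has probability at most $\beta^{-o(1)}(s/s')^{3/4}$.

\smallskip\emph{Start of the induction.}
Let $s\le\beta^{-1/10}$.
Let each unit be a walker, removed when it dies, and call every birth lasting.
Then~\eqref{eq:walker} holds with $E=1$.
A lineage switches $\prec t$ times by time $t\ge1$, since each switch is a ring of its clock.
So the integrated birth rate of a gap is $\prec\beta s$ until it has had $s$ births.
Hence the claim of Step 2 holds with $\beta^{4/5}$ in place of $M^{-50}$, and the first part of (B) holds with distances $\Op(s)$.
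Since $s$ rows contain at most $s$ units, births make a negligible contribution to the expectations in Steps 3 and 4.

Step 3 now gives (C), the case $s\le\Gamma^3$ being trivial.
In Step 4 each switch removes a walker.
So a bound $\prec t^\theta$, $\theta\ge1/2$, on the number of switches up to time $t$ confines these walkers to strips of width $\Op(t^\theta)$, and improves itself to $\prec t^{\theta-1/2}$.
Two iterations give (A).
With (A), Step 2 gives (B), and Step 5 applied from time 0 gives (D).
\end{proof}

Since $\eta$ is arbitrary, iteration gives the following.

\begin{coro}\label{cor:long}
Up to time $t$, a lineage switches $\prec1+t/\xi^2$ times, $|\tau_t-\tau_0|\prec\xi+t/\xi$, and every tip or notch is within $\Op(\xi+t/\xi)$ of an initial tip or notch.
For $t\ge\xi^2$, the expected number of tips in a given strip of width $\xi$ is at most $\beta^{-o(1)}$.
\end{coro}

Suppose that $x$ is at distance at least $\beta^{-c}(\xi+t/\xi)$ from all local extrema of $\tau_0$.
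Then $x$ stays on a long arm until time $t$.
The unit owning this arm can only die across its other arm, which displaces the long arm by $\Op(1)$.
So, with $B$ the clock of its lineage,
\begin{equation}\label{eq:arm}
\tau_t(x)-\tau_0(x)=2B(t)+\Op\big(1+t/\xi^2+\sqrt{\beta t}\big).
\end{equation}

Set $w=\beta^{1/5}\xi$ and $W=\beta^{-1/100}\xi$.
Call $Q(y)$ \emph{clean} if every tip in it has both arms of length at least $w$.

\begin{lemma}\label{lem:clean}
Let $y$ have depth $O(W)$ at time 0, and let $T=\beta^{-\theta}\xi^2$ with $0<\theta\le1/200$.
The expected time in $[0,T]$ during which $Q(y)$ is not clean is $o(T)$.
\end{lemma}

\begin{proof}
Discard $[0,\xi^2]$ and consider one interval of length $s=\beta^{1/5}\xi^2$.
Let $t_P$ be the time that unit $P$ spends in $Q(y+2w\e)$ during it.
Two given units spend a time $\prec w^2$ within $2w$ of each other in one coordinate, because from such a position one of them dies within time $w^2$ with probability at least $c$.
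The graph joining units that are neighbors at some time is planar, so it has an orientation with out-degrees at most 5.
Charge each edge to its tail, and use Lemma~\ref{lem:units}(a) for units with several tips.
The unclean time is then $\prec\sum_P\min(t_P,w^2)$.

These units lie in two strips of width $O(W)$.
By (B), each of them is an extreme unit, or bounds or lies in a gap that starts in slightly wider strips.
By Corollary~\ref{cor:long} the expected number of such gaps is at most $\beta^{-o(1)}W/\xi$.
Each has $\prec\eps s$ births.
The oldest lineage on a unit inside a gap comes from one of these births and has not met the lineages of its neighbors.
By (D), the duration of this state, truncated at $w^2$, has mean at most $\beta^{-o(1)}w^{1/2}$.
Each lineage visits $\prec1$ units.
So the expected unclean fraction of the interval is at most
\[
\beta^{-o(1)}\frac W\xi\Big(\frac{w^2}s+\eps w^{1/2}\Big)\le\beta^{1/10-1/100-o(1)}.\qedhere
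\]
\end{proof}

\section{Nucleation above the scale $\xi$}\label{sec:nucl}

In this section we show that nucleation slows down erosion, and that slow erosion requires many tips.

\subsection{Deep notches split}

A pair $x_-<x_+\le x_-+2W$ is an \emph{$r$-frame} if $x_-$ is on a horizontal arm, $x_+$ is on a vertical arm, and both are at distance at least $r$ from all local extrema of $\tau$.
Let $v^*$ be the row of the arm through $x_-$ and $u^*$ the column of the arm through $x_+$. Put
\[
D=\max_{\text{tips }(u,v)}\ \min(u^*-u,\,v^*-v).
\]
Thus $D>0$ if and only if there is a tip between $x_-$ and $x_+$.

\begin{lemma}\label{lem:split}
Let $\Gamma=\beta^{-\theta}$ with $0<\theta\le10^{-3}$, and put $d=\xi\Gamma$ and $T=\xi^2\Gamma^3$.
For a $\xi\Gamma^4$-frame, the expected time in $[0,T]$ with $D<d$ is $o(T)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:clean} we need only count the times when $D<d$ and $Q(y)$ is clean, where $y=(u^*(0),v^*(0))+W\e$.
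Call this the \emph{cost}.
Let $M$ be a small power of $\Gamma$. We try to raise $D$ through the levels $M^j$.

At a clean time with $D<M$, the two arms meet at a notch and belong to single tips with long arms.
By Lemma~\ref{lem:aval}(iv), within one unit of time a tip with both arms equal to 2 is born there with probability at least $c\eps$.
While outcomes are usual, the three tips move by $\e$ at the rings of independent clocks.
So $D$ reaches a large constant with probability $c$, and by Donsker's theorem each further doubling has probability at least $c$.
Thus $D$ reaches $M$ within time $CM^2$ with probability at least $\eps M^{-C}$.
The expected cost of reaching the first level is $t_1\le M^C/\eps$.

When $D\ge M^j$, follow the lineage of a maximizing tip for time $M^{2j+2}/4$, and give up if $D$ drops below $M^j/3$.
By~\eqref{eq:lineage} and~\eqref{eq:arm},
\[
D\ge M^j+\min(B_-,B_+)-B-o(M^j),
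\]
where $B$ is the clock of this lineage and $B_\pm$ are those of the two arms.
The three lineages are distinct while the right-hand side exceeds $M^j/3$.
By~\eqref{eq:wedge}, the attempt is completed with $D\ge M^{j+1}$ with probability at least $cM^{-3/2}$.
It costs nothing if $M^j\ge3d$.
Starting afresh after each failure, the expected cost until a successful attempt satisfies
\[
t_{j+1}\le CM^{3/2}\big(t_j+M^{2j+2}\mathbf 1\{M^j<3d\}\big).
\]
There are boundedly many levels, and $1/\eps=\xi^{1/2}\le d^{1/2}$. So $t_{j+1}\le M^CM^{3j/2}d^{1/2}$.
Take the first $j$ with $M^j\ge\sqrt T$.
A successful attempt at this level keeps $D\ge d$ for longer than $T$.
The total expected cost is therefore at most $M^CT^{3/4}d^{1/2}=M^C\Gamma^{-1/4}T=o(T)$.
\end{proof}

Fix an integer $m$ and $\theta>0$ with $5^{m+1}\theta\le10^{-3}$. Put $\Gamma_k=\beta^{-5^k\theta}$ and $T_k=\xi^2\Gamma_k^3$.

\begin{lemma}\label{lem:many}
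For $k\le m$ and a $\xi\Gamma_k^4$-frame, the expected time in $[0,T_k]$ with fewer than $k$ notches in $[x_-,x_+]$ is $o(T_k)$.
\end{lemma}

\begin{proof}
The case $k=1$ follows from Corollary~\ref{cor:long}.
For a $\xi\Gamma_{k+1}^4$-frame, call a time bad if $D\ge\xi\Gamma_{k+1}$ and there are at most $k$ notches.
At such a time, between $x_-$ and the maximizing tip there is a vertical arm of length at least $\xi\Gamma_k^5/k$.
Between this tip and $x_+$ there is an equally long horizontal arm.
With $x'$ and $x''$ their midpoints, $(x_-,x')$ and $(x'',x_+)$ are disjoint $\xi\Gamma_k^4$-frames.
By induction, the expected bad time in the next $T_k$ units of time is $o(T_k)$.
Cover the bad times by such disjoint intervals and apply Lemma~\ref{lem:split}.
\end{proof}

\subsection{Speed of erosion}

Let $L=\beta^{-30}$.

\begin{prop}\label{prop:gain}
For every $\eta>0$, w.o.p.
\[
\max_{|x|\le L}\tau_L(x)\le\max_{|x|\le2L}\tau_0(x)-\beta^{6+\eta}L.
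\]
\end{prop}

\begin{proof}
Let $m$ be a large constant. Put $R=1/\lambda=\xi\Gamma_m^5$ and $T=\xi^2\Gamma_m^4$, with $\theta$ so small that $\lambda\ge2\beta^{6+\eta}$.
Define
\[
Z_t(k)=\sum_{|x|\le kR}e^{\lambda\tau_t(x)}.
\]
The expectations below are restricted to the overwhelming event on which the preceding estimates hold.

We first take a step of length $s=\beta^{1/2}\xi^2$.
Follow the lineage of the tip that determines $\tau_0(x)$.
By~\eqref{eq:lineage} and (A),
\[
\lambda\tau_s(x)\le\lambda\tau_0(x)+2\lambda B(s)+\lambda^2s,
\]
so $Ee^{\lambda\tau_s(x)}\le(1+C\lambda^2s)e^{\lambda\tau_0(x)}$.

Call a notch \emph{wide} if its two arms have length at least $w$.
The lineages of the two adjacent tips cannot meet before time $s$.
Indeed, by~\eqref{eq:lineage} they would do so at distance at least $w/2$ from the initial staircase, contrary to (B).
For $x$ within $\sqrt s$ of the notch we may use the better of these two lineages.
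Their clocks are independent, and the two bounds differ initially by at most $2\sqrt s$.
This improves the factor for such $x$ by $c\lambda\sqrt s$. Hence
\begin{equation}\label{eq:ito}
EZ_s(k)\le(1+C\lambda^2s)Z_0(k)-c\lambda s\sum_{\text{wide notches }|x|\le kR}e^{\lambda\tau_0(x)}.
\end{equation}

Call $i$ a \emph{crest} if $\tau_0(iR\pm R)\le\tau_0(iR)+R/2$.
Any other $i$ has a neighbor whose weight $e^{\lambda\tau_0}$ is larger by a factor $e^{1/2}$.
Following such neighbors, we get
\begin{equation}\label{eq:crests}
Z_0(k)\le CR\sum_{\text{crests }|i|<k}e^{\lambda\tau_0(iR)}+CR\sum_{|i|=k}e^{\lambda\tau_0(iR)}.
\end{equation}
During $[0,T]$ the profile changes by $o(R)$.
So, if $i$ is a crest, it always has at least $R/5$ increasing steps in $[iR-R,iR]$ and at least $R/5$ decreasing steps in $[iR,iR+R]$.
Whenever $[iR-R,iR+R]$ has fewer than $m$ notches, it therefore contains a $\xi\Gamma_m^4$-frame.
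By Lemmas~\ref{lem:many} and~\ref{lem:clean}, it has $m$ wide notches during an expected fraction $1-o(1)$ of $[0,T]$.

Sum~\eqref{eq:ito} along a time grid of mesh $s$ and average over the offset of the grid. This gives
\[
EZ_T(k)\le(1+C\lambda^2T)Z_0(k)-cm\lambda T\sum_{\text{crests }|i|<k}e^{\lambda\tau_0(iR)}.
\]
Passing from $Z_T(k)$ to $Z_T(k-1)$ removes a fixed fraction of the last term in~\eqref{eq:crests}, and $\lambda^2T=o(1)$.
The constants do not depend on $m$. So for $m$ large,
\[
EZ_T(k-1)\le(1-\lambda^2T)Z_0(k).
\]
Iterate $L/T$ times from $k=2L/R$. The window shrinks by $LR/T=o(L)$ and the expectation is multiplied by at most $e^{-\lambda^2L}$.
By Markov's inequality the maximum decreases by $\lambda L/2$, except with probability $5Le^{-\lambda^2L/2}$.
\end{proof}

Let $\bar\tau_t$ be the average of $\tau_t$ over $|x|\le L$.
Let $\cN_t$ be the number of tips with $|u-v|\le2L$, and $\bar\cN$ its average over $t\in[0,L]$.

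\begin{prop}\label{prop:count}
We have $E\bar\cN\le\beta^{6-o(1)}L$ and
\[
E[\bar\tau_L-\bar\tau_0]\ge-\beta^{-o(1)}\big(E\bar\cN+\beta^{13/2}L\big).
\]
\end{prop}

\begin{proof}
The first bound follows from Corollary~\ref{cor:long}.
For the second, take a step of length $\xi^2$ from time $t$, and let $\Gamma$ be an arbitrarily small power of $1/\beta$.
At most $C\Gamma\xi(\cN_t+1)$ sites $|x|\le L$ are within $\Gamma\xi$ of a local extremum, and there the profile changes by $\Op(\xi)$.
At the other sites its mean increment is at least $-\Gamma\sqrt\beta\,\xi$, by~\eqref{eq:arm}.
Sum along a time grid and average over its offset.
\end{proof}

\section{Density of jams}\label{sec:back}

In this section we prove Theorem~\ref{theo:main} with $C_0=10^5$.
We return to the fixed frame and to the erosion chain $S_n$, with profile $\tau_n$.
Set
\[
\ell=\alpha^{-1/1000}\ge\beta^{-100},\qquad n_1=L/\alpha,\qquad\delta=\beta^{6+\eta},
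\]
where $\eta<1/4$.

Fix $\sigma_0$ with $h_0(x)=o(|x|)$, which holds almost surely, and let $N\to\infty$.
We observe a fixed window up to time $2N$, so we may make $\sigma_0$ alternating outside $[-5N,5N]$.
Then $|h_0|<n_0$ for some $n_0=o(N)$ with $n_0\ge\sqrt N$.
By Proposition~\ref{prop:coupling} and~\eqref{eq:speed}, with probability tending to 1,
\begin{equation}\label{eq:start}
|\tau_{n_0}(x)|\le Cn_0\quad\text{and}\quad\tau_N(x)\le CN\qquad\text{for all }|x|\le N^2.
\end{equation}

Cut the steps from $n_0$ to $N$ into \emph{blocks} of length $n_1$.
If block $k$ starts at step $n$, put
\[
\zeta_{k,i}=\Big(\max_{|x-iL|\le L}\tau_{n+n_1}(x)-\max_{|x-iL|\le2L}\tau_n(x)-(2\mu-\delta)L\Big)^+.
\]
By Proposition~\ref{prop:gain} this usually vanishes.
The difficulty is that a long sequence of corners without tips erodes at speed 1 rather than $\alpha$.
A \emph{run} is a sequence of $\ell$ consecutive rows with $a_j\ge2$, or its analogue for columns.
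Let $z_n$ be the lowest point of $S_n$ with $u-v=iL$.
Let $\cR_{k,i}$ be the event that, at some step $n$ of blocks $k-1$ and $k$, a run starts within distance 2 of the row or column of $z_n$.

\subsection{One block}

\begin{lemma}\label{lem:tip}
Suppose $a_{j-1}\ge1$ and $a_j=1$.
With probability at least $\beta^2/2$ there is a tip in $Q((U_j,j)+2\e)$ at this step or the next.
If moreover $a_{j-2},a_{j-1}\ge2$ and row $j+1$ has no tip, there is $r\in\{j-1,j\}$ such that row $r$ gets a tip on the event $\{G_r=0,\ G_{r+1}\ge1\}$.
\end{lemma}

\begin{proof}
We may assume that $U_j=0$ and that row $j+1$ has no tip. Let $e=\mathbf 1\{a_{j+1}=0\}$.
By~\eqref{eq:rows}, $F_j=e+G_j$ and $F_{j+1}\ge e-1+G_{j+1}$.
So on $\{G_j=0,\,G_{j+1}\ge1\}$ row $j$ gets a tip, provided $U'_{j-1}\ge e+2$.
This is automatic if $a_{j-1}\ge e+2$, and it follows from $G_{j-1}\ge1$ if $a_{j-1}=e+1$.
The remaining case $e=a_{j-1}=1$ becomes a case with $e=0$ when $u$ and $v$ are exchanged.

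For the second assertion only $e=1$, $a_{j-1}=2$ is left.
Then $U'_{j-2}\ge4$, and $\{G_{j-1}=0,\,G_j\ge1\}$ gives $U'_{j-1}=U'_j=2$.
\end{proof}

\begin{lemma}\label{lem:block}
Given the past at the start of block $k-1$, the following hold.
\begin{enumerate}
\item[(i)] Block $k$ can be coupled to a slow process, with each step taking time $\alpha$, as follows.
Outside $\cR_{k,i}$ and an event of probability $\beta^{200}$, the profiles agree on $|x-iL|\le3L$ at the first and last steps, and at all but a fraction $\beta^{200}$ of the others.
\item[(ii)] $P(\zeta_{k,i}>r,\ \cR_{k,i}^c)\le(L+r)^{-6}$ for all $r\ge0$. For $r\ge10n_1$ this holds without $\cR_{k,i}^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work outside $\cR_{k,i}$.
Take a corner below $z_n$. If it is not a tip, it has an arm of length 1, say the vertical one.
Go up the rows to the first one with $a_j\le1$.
Within $\ell+2$ rows we find a tip or the situation of Lemma~\ref{lem:tip}.
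With~\eqref{eq:speed}, within $\ell$ steps there is thus a tip in $Q(z_n+C\ell\e)$, except with probability $e^{-\sqrt\ell}$.
Wait until it rings, and repeat.
The mean number of repetitions in two blocks is $O(L)$.
So $z_n$ moves by at most $C\ell^{3/2}$ during both blocks, except with probability $\alpha^{100}$.

Let $y=z_n+\ell^2\e$, with $n$ the first step of block $k-1$.
There are $O(\ell^2)$ tips in $Q(y)$.
Except with probability $\sqrt\alpha$, there are at most $\ell^3$ rings in $Q(y)$, they are more than $\ell^3$ steps away from each other and from the ends of the blocks, and $Q(y)$ is frozen after any $\ell^3$ steps without a ring.
The last statement is Lemma~\ref{lem:freeze}.

Now let $z$ be the value of $z_n$ at the start of block $k$.
Start the slow process from the tips in $Q(z+L^2\e)$, and use the same rings and marks for common tips.
Matching Bernoulli and Poisson rings fails with probability at most $\sqrt\alpha$.

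Suppose the two staircases agree on $Q(y')$.
This is preserved by a ring outside $Q(y')$, and by a ring of a tip whose two neighbors are in $Q(y')$.
When the first or last tip of $Q(y')$ rings, replace $y'$ by $y'-K^2\e$.
Either this tip is now outside the quadrant, or agreement is preserved w.o.p.\ by Lemma~\ref{lem:aval}(ii).
There are $O(L)$ such rings w.o.p., so $y'$ stays above $z+L^2\e/2$. This proves (i).

For $r\le CL$, (ii) follows from (i) and Proposition~\ref{prop:gain}.
For $CL\le r\le\ell^2$, follow a tip below $z$ through block $k$.
When a tip $p$ rings, then by Lemma~\ref{lem:aval}(i)--(ii), for $2\le g\le\ell$, a neighbor of $p$ or a new tip lies in $Q(p+10g\e)$ except with probability $\beta^{cg}$.
The advance of $z_n$ is thus dominated by a sum of $\mathrm{Bin}(n_1,\alpha)$ variables with exponential tails. This gives the bound $e^{-cr}+2\sqrt\alpha$.
For $r\ge\ell^2$ we have the bound $\alpha^{100}$ found above, and for $r\ge10n_1$ the bound $e^{-cr}$ from~\eqref{eq:speed}.
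\end{proof}

\subsection{Rare events along paths}

We use a standard coarse-graining argument, of the kind used for greedy lattice animals~\cite{CGGK}.

\begin{lemma}\label{lem:greedy}
Let $p$ be small, and let events $A_{k,i}\in\cF_k$ satisfy $P(A_{k,i}\mid\cF_{k-5})\le p$.
Except with probability $Cne^{-cp^{1/3}n}$, every sequence $(i_k)_{k\le n}$ with $|i_0|+\sum_k|i_{k+1}-i_k|\le Cn$ has at most $p^{1/3}n$ indices $k$ such that $A_{k,i}$ occurs for some $i$ with $|i-i_k|\le p^{-1/2}$.
\end{lemma}

\begin{proof}
Let $b=p^{-1/2}$.
Approximate $i_k$ by a multiple of $b$, updated to the nearest one only when the distance exceeds $b$.
There are at most $Cn\exp(Cnb^{-1}\log b)$ approximating sequences.
For a fixed one, the $k$-th event has conditional probability at most $5bp$.
Splitting $k$ modulo 5, more than $p^{1/3}n$ of them occur with probability at most $5e^{-p^{1/3}n/5}$.
\end{proof}

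A \emph{path} is a sequence $(i_k)$ indexed by the blocks, with $|i_{k+1}-i_k|\le1$, that ends at 0.

\begin{lemma}\label{lem:runs}
With probability tending to 1 as $N\to\infty$, on every path $\cR_{k,i_k}$ occurs for at most a fraction $\alpha^4$ of the blocks.
\end{lemma}

\begin{proof}
We treat rows, by comparison with oriented percolation.
Row $j$ at step $n$ lies on the \emph{diagonal} $j-n$.
The diagonal is \emph{loose} at this step if $a_j\ge2$ and row $j$ has no tip.
A diagonal that is not loose stays so at the next step if row $j$ does not ring and $G_j=0$.
This is clear if row $j$ or $j+1$ has a marked tip.
Otherwise $a_j\le1$, and~\eqref{eq:rows} gives $F_j=\max(U_j,U_{j+1}+1)\le F_{j+1}+1$, so $a'_{j+1}\le1$.
Note also that a tip moves down through the diagonals at speed 1.

Let $\nu=\beta^{-1}\log(1/\beta)/100$.
The \emph{cell} $(i,k)$ consists of the diagonals in $D_i=[i\nu,(i+1)\nu)$ during the $k$-th \emph{layer} of $5\nu$ steps after $n_0$.
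It is \emph{held} if one of its diagonals is never loose during this layer.

At each of the first $\nu$ steps of layer $k-1$, take the highest $d'\in D_i\cup D_{i+1}\cup D_{i+2}$ such that $d'-1$ and $d'$ are loose and $d'+1$ is not.
Either there is a tip on $d'+1$ or $d'+2$, or Lemma~\ref{lem:tip} gives a trial, with success probability $\beta(1-\beta)$, that creates one on $d'-1$ or $d'$.
If no trial is prescribed, make a dummy one.

Say that $(i,k)$ \emph{fails} if all these trials are unsuccessful, or there is a ring on $D_i\cup\dots\cup D_{i+3}$ in layers $k-1$ and $k$, or no two adjacent diagonals of $D_i$ have $G=0$ throughout these layers.
The three probabilities are at most $\beta^{1/200}$, $C\alpha\nu^2$ and $(1-\beta^{1/4})^{\nu/2}$.
Passing to well separated cells that fail for the same reason, any $q$ given cells all fail with conditional probability at most $p_0^q$, where $p_0\to0$ as $\beta\to0$.

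Suppose that $(i,k)$ does not fail and that $(i+1,k-1)$ or $(i+2,k-1)$ is held.
We claim that $(i,k)$ is held.
Let $d-1,d\in D_i$ be adjacent diagonals with $G=0$.
If both were loose throughout layer $k-1$, then $d'\ge d$ would exist at each trial.
A success would give a tip on a diagonal at least $d-1$, which reaches $d-1$ within the layer, a contradiction.
So one of the two ceases to be loose, and it stays so.

By~\eqref{eq:start}, at step $n_0$ any $r$ consecutive relevant rows have $\sum a_j\le r+Cn_0$.
Call a cell of layer 0 a \emph{seed} if at least a quarter of its diagonals are not loose at step $n_0$.
Then seeds make up more than a quarter of any interval of at least $\sqrt{n_0N}$ cells.
A seed is held if one of these diagonals has $G=0$ and no ring throughout layer 0. Otherwise we say that it fails, and the bound $p_0^q$ still holds.

A run in layer $k$ gives an interval $I$ of $\ell/(2\nu)\ge\sqrt\ell$ cells that are not held.
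Explore backwards from $I$ through the two predecessors of each cell, stopping at failed cells and at layer 0.
None of the cells reached is held.
We apply the contour argument for Stavskaya's model~\cite{Toom}.

Draw each cell reached as an upward triangle, with its predecessors hanging from the two ends of its base, and fill in the triangle between them.
The outer boundary is a curve with equally many steps, say $q$, in each of three directions. There are at most $27^q$ such curves.
Its horizontal steps are the bases of $q$ distinct cells where the exploration stopped.
If the exploration goes back $h$ layers, then $q\ge|I|+h$.
Only $|I|+k$ cells of layer 0 can be reached.
So for $k\ge\sqrt{n_0N}$ at least $q/4$ of these cells fail, and a contour of size $q$ at a given place has conditional probability at most $e^{-2q}$.

The earlier layers take $o(N)$ steps.
With probability tending to 1 there is no contour with $q\ge\log^2N$ in the relevant region.
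For dyadic $q_0$ between $\sqrt\ell/2$ and $\log^2N$, tile the plane of rows and steps by squares of side $q_0n_1$.
A contour with $q_0\le q<2q_0$ starts in a given square with conditional probability at most $p=q_0^{-10^5}$.

Along any path, the row of $z_n$ has total variation $O(N)$, by~\eqref{eq:start} and because $\tau_n$ increases in $n$.
So it moves by more than $p^{-1/2}/2$ squares during at most a fraction $Cp^{1/2}$ of the time intervals of length $q_0n_1$.
Lemma~\ref{lem:greedy} handles the others.
Finally, $\sum_{q_0}Cp^{1/3}\le\alpha^5$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By~\eqref{eq:speed}, with probability tending to 1 no relevant $\zeta_{k,i}$ exceeds $\log^2N$.
Apply Lemmas~\ref{lem:block}(ii) and~\ref{lem:greedy} for each integer $r\le\log^2N$, and use Lemma~\ref{lem:runs}.
With probability tending to 1, the average of $\zeta_{k,i_k}$ along every path is at most
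\[
\sum_{r\ge0}(L+r)^{-2}+10n_1\alpha^4\le1.
\]
Tracing the maximum backwards through the blocks, we get
\begin{equation}\label{eq:slowdown}
\max_{|x|\le L}\tau_N(x)\le(2\mu-\delta/2)\,\alpha N
\end{equation}
with probability tending to 1.
By~\eqref{eq:speed} the same holds in expectation, up to $o(N)$.

Now consider the constant path $i_k=0$.
By Lemmas~\ref{lem:block}(i) and~\ref{lem:runs}, the probability that the coupling fails, averaged over the blocks, is at most $2\beta^{200}$ for large $N$.
Let $\rho L$ be the expected number of tips of $S_n$ with $|u-v|\le2L$, averaged over $n_0\le n\le N$.
The first bound of Proposition~\ref{prop:count} gives $\rho\le\beta^{6-o(1)}$.
Since the profile never decreases when the coupling fails, the second gives
\[
E[\bar\tau_N-\bar\tau_{n_0}]\ge\Big(2\mu-\beta^{-o(1)}\big(\rho+\beta^{13/2}\big)\Big)\alpha N.
\]
Comparing with~\eqref{eq:slowdown}, we obtain $\rho\ge\beta^{6+\eta+o(1)}$.

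By Proposition~\ref{prop:coupling}, these tips are the fronts of heights between $n_0$ and $N$ in the window $|x|\le2L$.
With probability tending to 1 they all occur before time $2N$, by~\eqref{eq:slowdown}.
Conversely, every front before time $N-n_0$ has height at most $N$, and only $O(Ln_0)$ fronts in the window have height below $n_0$.
Average over $\sigma_0$, using Fatou's lemma and translation invariance.
Since $\eta$ is arbitrary, the theorem follows.
\end{proof}

\small
\begin{thebibliography}{LZGM04}

\bibitem[BG91]{BG}
M.~\textsc{Bramson}, D.~\textsc{Griffeath}.
\emph{Capture problems for coupled random walks}.
In Random Walks, Brownian Motion, and Interacting Particle Systems, 153--188, Birkh\"auser, 1991.

\bibitem[BS97]{BS}
R.~\textsc{Ba\~nuelos}, R.~G. \textsc{Smits}.
\emph{Brownian motion in cones}.
Probab. Theory Related Fields \textbf{108}:299--319, 1997.

\bibitem[CFP07]{CFP}
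F.~C. \textsc{C\'aceres}, P.~A. \textsc{Ferrari}, E.~\textsc{Pechersky}.
\emph{A slow-to-start traffic model related to a $M/M/1$ queue}.
J. Stat. Mech. P07008, 2007.

\bibitem[CGGK93]{CGGK}
J.~T. \textsc{Cox}, A.~\textsc{Gandolfi}, P.~S. \textsc{Griffin}, H.~\textsc{Kesten}.
\emph{Greedy lattice animals I: upper bounds}.
Ann. Appl. Probab. \textbf{3}:1151--1169, 1993.

\bibitem[EKY13]{EKY}
L.~\textsc{Erd\H os}, A.~\textsc{Knowles}, H.-T. \textsc{Yau}.
\emph{Averaging fluctuations in resolvents of random band matrices}.
Ann. Henri Poincar\'e \textbf{14}:1837--1926, 2013.

\bibitem[FR20]{FR}
P.~A. \textsc{Ferrari}, L.~T. \textsc{Rolla}.
\emph{Slow-to-start traffic model: condensation, saturation and scaling limits}, 2020.
arXiv:2001.05796.

\bibitem[Fre75]{Fre}
D.~A. \textsc{Freedman}.
\emph{On tail probabilities for martingales}.
Ann. Probab. \textbf{3}:100--118, 1975.

\bibitem[GG01]{GG}
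L.~\textsc{Gray}, D.~\textsc{Griffeath}.
\emph{The ergodic theory of traffic jams}.
J. Statist. Phys. \textbf{105}:413--452, 2001.

\bibitem[KMT76]{KMT}
J.~\textsc{Koml\'os}, P.~\textsc{Major}, G.~\textsc{Tusn\'ady}.
\emph{An approximation of partial sums of independent RV's, and the sample DF. II}.
Z. Wahrsch. Verw. Gebiete \textbf{34}:33--58, 1976.

\bibitem[LZGM04]{LZGM}
E.~\textsc{Levine}, G.~\textsc{Ziv}, L.~\textsc{Gray}, D.~\textsc{Mukamel}.
\emph{Phase transitions in traffic models}.
J. Statist. Phys. \textbf{117}:819--830, 2004.

\bibitem[NP95]{NP}
K.~\textsc{Nagel}, M.~\textsc{Paczuski}.
\emph{Emergent traffic jams}.
Phys. Rev. E \textbf{51}:2909--2918, 1995.

\bibitem[NS92]{NS}
K.~\textsc{Nagel}, M.~\textsc{Schreckenberg}.
\emph{A cellular automaton model for freeway traffic}.
J. Phys. I France \textbf{2}:2221--2229, 1992.

\bibitem[Spi58]{Spi}
F.~\textsc{Spitzer}.
\emph{Some theorems concerning 2-dimensional Brownian motion}.
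Trans. Amer. Math. Soc. \textbf{87}:187--197, 1958.

\bibitem[SS19]{SS}
S.~\textsc{Shneer}, A.~\textsc{Stolyar}.
\emph{Discrete-time TASEP with holdback}, 2019.
arXiv:1905.03860.

\bibitem[Too68]{Toom}
A.~L. \textsc{Toom}.
\emph{A family of uniform nets of formal neurons}.
Soviet Math. Dokl. \textbf{9}:1338--1341, 1968.

\end{thebibliography}

\end{document}
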